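\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\vr}{\varrho}
\newcommand{\vu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\vm}{\mathbf m}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\vS}{\mathbb S}
\newcommand{\vK}{\mathbb K}
\newcommand{\vA}{\mathbb A}
\newcommand{\vB}{\mathbb B}
\newcommand{\vI}{\mathbb I}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}

\begin{document}

\title[Compressible Navier--Stokes/Cahn--Hilliard flows for $\gamma>6/5$]{Global weak solutions to the compressible Navier--Stokes/Cahn--Hilliard system with Flory--Huggins entropy for $\gamma>6/5$}
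\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a compressible binary mixture with Flory--Huggins entropy and concentration-dependent viscosities in a bounded three-dimensional domain. Basari\'c and Giorgini constructed global weak solutions when the adiabatic exponent satisfies $\gamma>\frac32$. We prove that they exist, for the same class of large data, whenever $\gamma>\frac65$. We also bound the derivative of the entropy with no density weight, so that the phase variable lies in $(-1,1)$ almost everywhere, including the vacuum region. The main step shows that little energy is carried by points near which mass concentrates. It uses convex test functions whose gradients are H\"older continuous, which is what the capillary stress requires.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the system
\begin{align}
\partial_t\vr+\Div(\vr\vu)&=0,\label{A1}\\
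\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\nabla\vr^\gamma&=\Div\vS-\Div\vK,\label{A2}\\
\partial_t(\vr c)+\Div(\vr c\vu)&=\Delta\mu,\label{A3}\\
\vr\mu&=-\Delta c+\vr\big(F'(c)-\theta_0c\big)\label{A4}
\end{align}
for two viscous compressible fluids that undergo phase separation. Here $\vr$ is the density, $\vu$ the velocity, $c$ the difference of the mass concentrations and $\mu$ the chemical potential. The viscous and capillary stresses are
\[
\vS=\eta(c)\Big(\nabla\vu+\nabla^\top\vu-\frac23\Div\vu\,\vI\Big)+\lambda(c)\Div\vu\,\vI,\qquad
\vK=\nabla c\otimes\nabla c-\frac12|\nabla c|^2\vI,
\]
where $\eta,\lambda$ are bounded $C^1$ functions with $\eta\ge\underline\eta>0$ and $\lambda\ge0$. The entropy of mixing is the Flory--Huggins function
\[
F(s)=\frac\theta2\big((1+s)\ln(1+s)+(1-s)\ln(1-s)\big),\qquad s\in[-1,1],\quad 0<\theta<\theta_0.
\]
The equations are posed in $Q=(0,T)\times\Omega$, with $\Omega\subset\R^3$ a bounded $C^2$ domain, together with
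\begin{equation}\label{BC}
\vu=0,\quad\nabla c\cdot\mathbf n=\nabla\mu\cdot\mathbf n=0\ \text{ on }(0,T)\times\partial\Omega,\qquad
(\vr,\vr\vu,\vr c)(0)=(\vr_0,\vm_0,\vr_0c_0).
\end{equation}
Smooth solutions conserve $\int_\Omega\vr$ and $\int_\Omega\vr c$, and they dissipate the energy
\[
E=\int_\Omega\Big(\frac12\vr|\vu|^2+\frac{\vr^\gamma}{\gamma-1}+\vr F(c)-\frac{\theta_0}2\vr c^2+\frac12|\nabla c|^2\Big).
\]

\subsection{Background, earlier results and aim of this work}

Compressible diffuse interface models of this kind go back to Lowengrub and Truskinovsky \cite{LT}; see \cite{KZ} for local strong solutions. The variant \eqref{A1}--\eqref{A4} is due to Abels and Feireisl \cite{AF}, who obtained global weak solutions for regular potentials and $\gamma>\frac32$; see also \cite{EP}. The Flory--Huggins entropy was treated by Giorgini and Temam \cite{GT} for incompressible mixtures with bounded positive density. The work closest to ours is that of Basari\'c and Giorgini \cite{BG}. They solved \eqref{A1}--\eqref{BC} for $\gamma>\frac32$, with $|c|\le1$ a.e.\ in $Q$ and $|c|<1$ a.e.\ in $\{\vr>0\}$. The stationary problem is studied in \cite{LLSW}.

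The restriction $\gamma>\frac32$ is inherited from the Lions--Feireisl theory for one fluid \cite{Lions,FNP,Fei}. It excludes, for example, diatomic gases ($\gamma=\frac75$). For one fluid with constant viscosities it has recently been relaxed. Hong, Peng and Zhu \cite{HPZ} reached $\gamma>\frac43$ on the torus, and Liu and Zhang \cite{LZ} reached $\gamma>\frac98$ in $\R^3$. Both use determinant estimates for positive tensors, of the type introduced by Serre \cite{Serre}, and both use that the remaining, viscous, stress lies in $L^2$. The capillary stress has no sign, and the available bound places it only in $L^{2\gamma/(\gamma+1)}(\Omega)$. These results therefore do not apply to mixtures.

We prove existence for all $\gamma>\frac65$. This is the whole range in which $L^\gamma(\Omega)$ embeds compactly into the dual of $W^{1,2}(\Omega)$. For $\gamma<\frac65$, the memberships $\vr\in L^\gamma$ and $\mu\in W^{1,2}$ no longer make the term $\vr\mu$ in \eqref{A4} integrable. The proof has three main steps.

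First, the monotonicity of $F'$ and the bound $|c|\le1$ give
\[
\int_\Omega\big(|\Delta c|-s\vr\big)_+\le Cs^{-2}\big(1+\|\nabla\mu\|_2^2\big)\qquad\text{for all }s>0.
\]
For $\gamma>\frac65$, this lets the pressure absorb the capillary stress when \eqref{A2} is tested with the gradient of a suitable convex function of class $C^{1,1/3}$.

Second, we construct such functions from obstacle problems of Monge--Amp\`ere type, three in the plane and one in space. They show that, for some $\sigma>0$ and locally in $\Omega$, the kinetic and internal energies carried by the set
\[
\Big\{(t,x):\ \sup_{r\le1}r^{-1-\sigma}\int_{B_r(x)}\vr(t)>N\Big\}
\]
are at most $CN^{-1/20}$. The use of determinants comes from \cite{Serre}. The alternative between a large determinant and an eigenvalue that reaches a prescribed cap appears in \cite{HPZ}. Our treatment of the viscous stress, by integration along lines in space-time, is in the spirit of the projected determinant estimate of \cite{LZ}. The new difficulty is the H\"older constraint.

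Third, we derive the pressure estimate and the effective viscous flux identity on the sublevel sets of the Newtonian potential of $\vr$. The argument then ends as in \cite{AF,BG,Fei}.

\subsection{The main result}

Throughout the paper, $q=\frac{2\gamma}{\gamma+1}$.

\begin{theorem}\label{main}
Let $T>0$, let $\Omega\subset\R^3$ be a bounded domain of class $C^2$, and let
\[
\gamma>\frac65.
\]
Suppose that $0\le\vr_0\in L^\gamma(\Omega)$, $c_0\in W^{1,2}(\Omega)$, $|c_0|\le1$, $\vm_0=0$ where $\vr_0=0$, and $|\vm_0|^2/\vr_0\in L^1(\Omega)$. Let $E_0$ be the energy of these data, and assume
\[
M:=\int_\Omega\vr_0>0,\qquad M_r:=\frac1M\int_\Omega\vr_0c_0\in(-1,1).
\]
Then \eqref{A1}--\eqref{BC} has a weak solution $(\vr,\vu,c,\mu)$ in the following sense.
\begin{itemize}
\item[(i)] \textbf{Regularity class.} We have $\vr\ge0$ and $-1<c<1$ a.e.\ in $Q$, and
\begin{gather*}
\vr,\ \vr c\in C_{\rm weak}([0,T];L^\gamma),\qquad\vr\vu\in C_{\rm weak}([0,T];L^q),\qquad\vu\in L^2(0,T;W_0^{1,2}),\\
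c\in L^\infty(0,T;W^{1,2})\cap L^4(0,T;W^{2,q}),\qquad\mu\in L^2(0,T;W^{1,2}),\qquad F'(c)\in L^2(0,T;L^6).
\end{gather*}
\item[(ii)] \textbf{Renormalized continuity equation.} If $b$ is bounded and continuous on $[0,\infty)$ and $B(z)=B(1)+\int_1^zb(s)s^{-2}ds$, then for all $\varphi\in C_c^\infty([0,T)\times\overline\Omega)$,
\[
\int_Q\big[\vr B(\vr)(\partial_t\varphi+\vu\cdot\nabla\varphi)-b(\vr)\Div\vu\,\varphi\big]=-\int_\Omega\vr_0B(\vr_0)\varphi(0).
\]
\item[(iii)] \textbf{Balance of momentum.} For all $\boldsymbol\varphi\in C_c^\infty([0,T)\times\Omega;\R^3)$,
\[
\int_Q\big[\vr\vu\cdot\partial_t\boldsymbol\varphi+(\vr\vu\otimes\vu+\vr^\gamma\vI+\vK-\vS):\nabla\boldsymbol\varphi\big]=-\int_\Omega\vm_0\cdot\boldsymbol\varphi(0).
\]
\item[(iv)] \textbf{Equation of the concentration.} For all $\varphi\in C_c^\infty([0,T)\times\overline\Omega)$,
\[
\int_Q\big[\vr c(\partial_t\varphi+\vu\cdot\nabla\varphi)-\nabla\mu\cdot\nabla\varphi\big]=-\int_\Omega\vr_0c_0\varphi(0).
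\]
\item[(v)] \textbf{Equation of the chemical potential.} For all $\varphi\in C_c^\infty((0,T)\times\overline\Omega)$,
\[
\int_Q\vr\big(\mu+\theta_0c-F'(c)\big)\varphi=\int_Q\nabla c\cdot\nabla\varphi.
\]
\item[(vi)] \textbf{Energy inequality.} For a.e.\ $t\in(0,T)$,
\[
E(t)+\int_0^t\!\!\int_\Omega\big(\vS:\nabla\vu+|\nabla\mu|^2\big)\le E_0.
\]
\end{itemize}
\end{theorem}

\begin{remark}
For $\gamma>\frac32$, item (i) implies $\vr F'(c)\in L^2(0,T;L^q)$, as in \cite[Theorem 1.1]{BG}. The bound on $F'(c)$ itself, and the inequality $|c|<1$ in the vacuum region, improve that theorem in its own range.
\end{remark}

\begin{remark}
One would like to reach the one-fluid range $\gamma>\frac98$ of \cite{LZ}, and ultimately all $\gamma>1$. The case $\gamma\le\frac65$ is not settled here, and we do not claim that $\frac65$ is sharp for existence. Besides the embedding mentioned above, the inequality $\gamma>\frac65$ is needed in Lemma \ref{capillary} and in Step 3 of the proof of Proposition \ref{tail}.
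\end{remark}

\section{Functional setting}

We write $\|\cdot\|_s$ for the spatial $L^s$ norm, $s'$ for the conjugate exponent and $[\cdot]_{1/3}$ for the H\"older seminorm of order $\frac13$. For open $\Omega'\Subset\Omega$ we put $Q'=(0,T)\times\Omega'$. A \emph{dyadic} number is one of the form $2^{-j}$, $j\ge0$. The average of $g$ over $B_\ell(x)$ is $\cA_\ell g(x)$, and $g^*=\sup_\ell\cA_\ell|g|$. We fix a radial mollifier $\omega\in C_c^\infty(B_1)$, positive on $\overline B_{1/2}$, and set $\omega_\ell=\ell^{-3}\omega(\cdot/\ell)$. Note that $|\nabla\omega|^2\le C\omega$.

If $\vr\ge0$ is bounded in $L^{6/5}(\Omega)$ and its mass is bounded below, the Sobolev--Poincar\'e inequality gives
\begin{equation}\label{poincare}
\|g\|_{W^{1,2}(\Omega)}\le C\Big(\|\nabla g\|_2+\Big|\int_\Omega\vr g\Big|\Big).
\end{equation}
We also need the trace inequality of Adams \cite[Theorem 7.2.2]{AH}.

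\begin{lemma}\label{adams}
Let $1<d\le3$, and let $w\ge0$ satisfy $\int_{B_r(x)}w\le Ar^d$ for all balls. Then $\int w|g|^{2d}\le C_dA\|\nabla g\|_2^{2d}$ for $g\in W^{1,2}(\R^3)$.
\end{lemma}

The next statement is the basic velocity averaging estimate \cite{GLPS}. For $g\in L^2((0,T)\times\R^3)$,
\begin{equation}\label{averaging}
\int_{B_1}\Big\|\int_0^Tg(t,\cdot+t\vv)\,dt\Big\|_{H^{1/2}(\R^3)}^2d\vv\le C_T\|g\|_{L^2((0,T)\times\R^3)}^2.
\end{equation}
Indeed, the Fourier transform of the inner integral at $k$ is $\widehat g(-\vv\cdot k,k)$, and integration in $\vv$ gains a factor $|k|^{-1}$.

Let $\Gamma(x)=-1/(4\pi|x|)$ and $\Gamma_\ell=\Gamma-\omega_\ell*\Gamma$. By the mean value property, $\Gamma_\ell$ is supported in $B_\ell$. Moreover $|\nabla\Gamma_\ell|\le C|x|^{-2}$ and $|\nabla^2\Gamma_\ell|\le C|x|^{-3}$ for $x\neq0$. We use the matrix of operators
\[
\cT_\ell g=\nabla^2(\Gamma_\ell*g)=\nabla^2\Delta^{-1}(g-\omega_\ell*g).
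\]
For $1<s<\infty$ they are uniformly bounded on $L^s(\R^3)$ and tend strongly to $0$ as $\ell\to0$. If $0\ne\vr\in L^1(\R^3)$ and $0<\kappa<1$, then $w=(\vr^*)^{1-\kappa}$ is an $A_1$ weight with constant depending only on $\kappa$. Hence $w^{-1}\in A_2$, and
\begin{equation}\label{weighted}
\int|\cT_\ell g|^2w^{-1}\le C_\kappa\int|g|^2w^{-1};
\end{equation}
see \cite[Chapter V]{Stein}. For $1<s\le2$, the kernel bound gives
\begin{equation}\label{commutator}
\|h\cT_\ell g-\cT_\ell(hg)\|_1\le C\|g\|_s\int_{B_\ell}\frac{\|h(\cdot+z)-h\|_{s'}}{|z|^3}\,dz
\le C\|g\|_s\|h\|_\infty^{1-2/s'}\big(\ell\|\nabla h\|_2\big)^{2/s'}.
\end{equation}

Let $T_k(z)=kT_1(z/k)$, where $T_1$ is smooth and concave, $T_1(z)=z$ for $z\le1$ and $T_1(z)=2$ for $z\ge3$. The following result is due to Feireisl; see \cite[Lemma 3.8]{FN}.

\begin{lemma}\label{feireisl}
Let $(\vr_n,\vu_n)$ be renormalized solutions of \eqref{A1} in a bounded open set $\mathcal O\subset\R^4$. Suppose that $\vr_n\rightharpoonup\vr$ in $L^1(\mathcal O)$, that $(\vu_n,\nabla\vu_n)\rightharpoonup(\vu,\nabla\vu)$ in $L^2(\mathcal O)$, and that
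$\sup_k\limsup_n\|T_k(\vr_n)-T_k(\vr)\|_{L^s(\mathcal O)}<\infty$
for some $s>2$. Then $(\vr,\vu)$ is a renormalized solution in $\mathcal O$.
\end{lemma}

Finally, we state the construction of test functions, which is proved in Appendix \ref{app}. Given an orthonormal basis $\mathbf e_1,\mathbf e_2,\mathbf e_3$, let $\pi_i$ be the orthogonal projection onto $\mathbf e_i^\perp$.

\begin{proposition}\label{convex}
Let $P\ge4$. There are $\Lambda_0,C\ge1$, depending only on $P$, with the following property. Let $0\le a\in C_c(B_{P/4})$ with $\int a\le P$, and put
\[
S_i(\ell)=\iint_{|\pi_i(x-x')|\le8\ell}a(x)a(x')\,dx\,dx'.
\]
For $\Lambda\ge\Lambda_0$, $K\ge1$ and $0<\tau\le1$, there are a measurable set $Z$ and a function $\psi\in C^{1,1}(\R^3)$, $P$-periodic in each direction $\mathbf e_i$, such that $H=\vI+\nabla^2\psi\ge0$ and
\begin{gather}
\|\nabla\psi\|_\infty+\sup_x\|\nabla^2\psi\|_{L^1(B_P(x))}\le C,\qquad[\nabla\psi]_{1/3}\le C\Lambda,\label{P1}\\
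\tr H\ge K/4\quad\text{or}\quad\det H\ge\tau a/8\qquad\text{a.e.\ outside }Z,\label{P2}\\
\int_Za\le C\tau K^{1/2}+C\Lambda^{-1/2}\sum_{i=1}^3\ \sum_{\ell\ge K^{-3/2}\ \mathrm{dyadic}}\ell^{-2/3}S_i(\ell)^{1/2}.\label{P3}
\end{gather}
\end{proposition}

\section{Approximation scheme}

\subsection{Regularization of the pressure}

We keep the singular entropy and modify only the pressure. For $\beta=\gamma+6$ and small $\delta>0$, set
\[
p_\delta(z)=z^\gamma+\delta z^\beta,\qquad\vr_{0,\delta}=\min\{\vr_0,\delta^{-1/(2\beta)}\},\qquad\vm_{0,\delta}=\sqrt{\vr_{0,\delta}/\vr_0}\;\vm_0.
\]
The energy becomes $E+\frac\delta{\beta-1}\int_\Omega\vr^\beta$. As $\delta\to0$, the energy, mass and mean concentration of $(\vr_{0,\delta},\vm_{0,\delta},c_0)$ tend to $E_0$, $M$ and $M_r$.

\subsection{Existence of approximating solutions}

The pressure $p_\delta$ is convex and increasing, and $\delta\beta z^{\beta-1}\le p_\delta'(z)\le C(1+z^{\beta-1})$ with $\beta>\frac32$. It is therefore covered by \cite[Theorem 1.1 and Remark 1.3(2)]{BG}, which give the following.

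\begin{theorem}\label{approx}
For small $\delta>0$, there is $(\vr_\delta,\vu_\delta,c_\delta,\mu_\delta)$ satisfying \textup{(ii)--(vi)} with the modified pressure, energy and data. Moreover $\vr_\delta\ge0$, $|c_\delta|\le1$, and $|c_\delta|<1$ a.e.\ in $\{\vr_\delta>0\}$. The functions $\vr_\delta$, $\vr_\delta\vu_\delta$, $\vr_\delta c_\delta$ are weakly continuous in time, and
\begin{gather*}
\vr_\delta\in L^\infty(0,T;L^\beta),\qquad\vu_\delta\in L^2(0,T;W_0^{1,2}),\qquad c_\delta\in L^\infty(0,T;W^{1,2}),\\
\mu_\delta\in L^2(0,T;W^{1,2}),\qquad\vr_\delta F'(c_\delta)\in L^2(0,T;L^{2\beta/(\beta+1)}),
\end{gather*}
where $\vr_\delta F'(c_\delta)=0$ on $\{\vr_\delta=0\}$.
\end{theorem}

We extend $\vr_\delta$ and $\vu_\delta$ by zero outside $\Omega$, so that the renormalized continuity equation holds in $\R^3$. We write $\vm_\delta=\vr_\delta\vu_\delta$.

\section{Proof of Theorem \ref{main}}

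The theorem will follow from the next lemma.

\begin{lemma}\label{conv}
Along a sequence $\delta\to0$, and for every $\Omega'\Subset\Omega$,
\begin{align}
(\vr_\delta,\vr_\delta c_\delta,\vm_\delta)&\to(\vr,\vr c,\vr\vu)&&\text{in }C_{\rm weak}([0,T];L^\gamma\times L^\gamma\times L^q),\label{C1}\\
(\vu_\delta,\mu_\delta)&\rightharpoonup(\vu,\mu)&&\text{in }L^2(0,T;W^{1,2}),\label{C2}\\
\vm_\delta\otimes\vu_\delta&\rightharpoonup\vr\vu\otimes\vu&&\text{in }L^1(Q'),\label{C3}\\
c_\delta&\to c&&\text{in }L^2(0,T;W^{1,2})\text{ and a.e.},\label{C4}\\
F'(c_\delta)&\rightharpoonup F'(c)&&\text{in }L^2(0,T;L^6),\label{C5}\\
\vr_\delta&\to\vr&&\text{in }L^2(0,T;L^{6/5})\text{ and a.e.},\label{C6}\\
p_\delta(\vr_\delta)&\to\vr^\gamma&&\text{in }L^1(Q').\label{C7}
\end{align}
\end{lemma}

In Subsections \ref{s:energy}--\ref{s:pressure} we omit the index $\delta$ and write $p=p_\delta(\vr)$. Constants denoted by $C$, or implied by $\gtrsim$, do not depend on $\delta$. They may depend on the data and on $\Omega'$.

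\subsection{Mass conservation and energy estimates}\label{s:energy}

The integrals of $\vr$ and $\vr c$ are constant in time. Put
\[
e=\vr|\vu|^2+p,\qquad\cD(t)=1+\|\nabla\vu(t)\|_2^2+\|\nabla\mu(t)\|_2^2.
\]
The energy inequality and Korn's inequality give
\begin{equation}\label{energy}
\operatorname*{ess\,sup}_{t}\Big(\int_\Omega\big(e+|\nabla c|^2\big)+\|\vm\|_q\Big)+\int_0^T\cD\le C.
\end{equation}

\subsection{Estimates of the chemical potential and of the entropy}

Set $\tilde\mu=\mu+\theta_0c$, so that $\|\nabla\tilde\mu\|_2^2\le C\cD$. Let $\xi=\tilde\mu-F'(c)$ on $\{\vr>0\}$ and $\xi=0$ elsewhere. For a.e.\ $t$,
\begin{equation}\label{elliptic}
\int_\Omega\nabla c\cdot\nabla\varphi=\int_\Omega\vr\xi\varphi\qquad\text{for all }\varphi\in W^{1,2}(\Omega).
\end{equation}

\begin{lemma}
For a.e.\ $t$ we have $|c|<1$ a.e.\ in $\Omega$, and
\begin{gather}
\int_\Omega\vr\xi^2\le C\cD^{1/2},\qquad\|c\|_{W^{2,q}}+\|\nabla c\|_{2q}^2\le C\cD^{1/4},\label{E1}\\
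\int_\Omega\big(|\Delta c|-s\vr\big)_+\le Cs^{-2}\cD\qquad\text{for all }s>0,\label{E2}\\
\|\mu\|_{W^{1,2}}+\|F'(c)\|_6\le C\cD^{1/2}.\label{E3}
\end{gather}
\end{lemma}

\begin{proof}
Let $F_k'$ be $F'$ truncated at the levels $\pm k$, with $F'(\pm1)=\pm\infty$. It is Lipschitz and nondecreasing on $[-1,1]$. Thus $\xi_k=\tilde\mu-F_k'(c)$ lies in $W^{1,2}$, tends to $\xi$ on $\{\vr>0\}$, and satisfies
\[
\nabla c\cdot\nabla\xi_k\le|\nabla c||\nabla\tilde\mu|.
\]

(i) Test \eqref{elliptic} with $\xi_k$ truncated at $\pm j$. Letting $k\to\infty$ and then $j\to\infty$ gives $\int\vr\xi^2\le\|\nabla c\|_2\|\nabla\tilde\mu\|_2$. Hence $\|\vr\xi\|_q\le C\cD^{1/4}$. Elliptic regularity and the inequality $\|\nabla c\|_{2q}^2\le C\|c\|_\infty\|c\|_{W^{2,q}}$ yield \eqref{E1}.

(ii) Let $h=\min\{1,(2\xi_k/s-1)_+\}$, and test with $(2-c)h^2$. Since $1\le2-c\le3$,
\[
\int_\Omega\vr\xi(2-c)h^2\le\int_\Omega\Big(-h^2|\nabla c|^2+\frac{12}sh|\nabla c||\nabla\tilde\mu|\Big)\le\frac{36}{s^2}\|\nabla\tilde\mu\|_2^2.
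\]
As $k\to\infty$ we obtain $\int_{\{\xi>s\}}\vr\xi\le Cs^{-2}\cD$. The set $\{\xi<-s\}$ is treated symmetrically. This proves \eqref{E2}, because $|\Delta c|=\vr|\xi|$.

(iii) We bound $\mu$ as in \cite{BG}. The number $\bar c=\int\vr c/\int\vr$ stays in a compact subset of $(-1,1)$. Hence $|F'(s)|\le C+C(F'(s)-F'(\bar c))(s-\bar c)$. Since $\vr(c-\bar c)$ has zero integral and is bounded in $L^{6/5}$,
\[
\int_\Omega\vr\big(F'(c)-F'(\bar c)\big)(c-\bar c)=\int_\Omega\vr(\tilde\mu-\xi)(c-\bar c)\le C\cD^{1/2}.
\]
So $\int\vr|F'(c)|\le C\cD^{1/2}$. Taking $\varphi=1$ in \eqref{elliptic} gives $\int\vr\tilde\mu=\int\vr F'(c)$, and \eqref{poincare} bounds $\mu$.

(iv) Let $w_k=F_k'(c)_+$, $h=\min\{1,(w_k-\tilde\mu_+)_+\}$ and $g=(1+\ve-c)^{-1}$ with $\ve>0$. Then $\vr\xi h^2\le0$ and $\nabla c\cdot\nabla h\ge-|\nabla c||\nabla\tilde\mu|$. Testing with $gh^2$ gives
\[
\int_\Omega g^2h^2|\nabla c|^2\le2\int_\Omega gh|\nabla c||\nabla\tilde\mu|.
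\]
We let $\ve\to0$ and use $F''(s)\le\theta/(1-s)$ for $0\le s<1$. This gives $\|h\nabla w_k\|_2\le2\theta\|\nabla\tilde\mu\|_2$. The function $z_k=(w_k-\tilde\mu_+-1)_+$ vanishes unless $h=1$. Therefore
\[
\|\nabla z_k\|_2\le C\cD^{1/2},\qquad\int_\Omega\vr z_k\le\int_\Omega\vr|F'(c)|\le C\cD^{1/2}.
\]
By \eqref{poincare}, $\|w_k\|_6\le C\cD^{1/2}$. Letting $k\to\infty$ shows that $c<1$ a.e.\ and bounds $F'(c)_+$. The negative part is symmetric.
\end{proof}

\subsection{Estimate of the capillary stress}

For every symmetric matrix $H\ge0$,
\begin{equation}\label{Ksign}
\vK:H\ge-\tfrac12|\nabla c|^2\tr H.
\end{equation}
The next lemma controls the right-hand side by the pressure.

\begin{lemma}\label{capillary}
Let $\zeta\in C_c^\infty(\Omega)$, $0\le\zeta\le1$. There is a convex combination $\cP$ of the operators $\cA_\ell$, $\ell$ dyadic, depending only on $\zeta$, $\Omega$ and $\gamma$, such that the following holds for a.e.\ $t$. If $0\le W\in L^\infty(\R^3)$ satisfies
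\begin{equation}\label{W}
\cP W\le2W,\qquad\cA_\ell W\le\Lambda\ell^{-2/3}\quad(0<\ell\le1),
\end{equation}
then
\[
\int_\Omega\zeta|\nabla c|^2W\le\int_\Omega\zeta(1+p)W+C\Lambda\cD.
\]
\end{lemma}

\begin{proof}
Put $\gamma_0=\min\{\gamma,2\}$ and $\alpha=(5\gamma_0-6)/12>0$. Fix a dyadic $\ell_0<\operatorname{dist}(\operatorname{supp}\zeta,\partial\Omega)$. The sums below run over dyadic $\ell\le\ell_0$.

On $\operatorname{supp}\zeta$ let $d_\ell=|\nabla(\omega_{\ell/2}-\omega_\ell)*c|$. We have $\omega_{\ell/2}-\omega_\ell=\Delta(\Gamma_\ell-\Gamma_{\ell/2})$, where $\Gamma_\ell-\Gamma_{\ell/2}$ is smooth, supported in $B_\ell$, and has gradient at most $C\ell^{-2}$. Since $|c|\le1$,
\[
d_\ell\le C\ell^{-1}\min\{1,\ell^2\cA_\ell|\Delta c|\}.
\]
Apply \eqref{E2} with $s=\ve\ell^{-1/3-\alpha}$, where $0<\ve<1$. This gives $|\Delta c|\le s\vr+G_\ell$ with $G_\ell\ge0$ and $\|G_\ell\|_1\le C\ve^{-2}\ell^{2/3+2\alpha}\cD$. We use $\min\{1,x+y\}^2\le2(x^{\gamma_0}+y)$, Jensen's inequality and $\ell^{2\gamma_0-2}s^{\gamma_0}\le\ve\ell^{2\alpha}$ to get
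\[
d_\ell^2\le C\ve\ell^{2\alpha}\cA_\ell(1+p)+C\cA_\ell G_\ell.
\]
Since $|\nabla c|\le C+\sum_\ell d_\ell$, the Cauchy--Schwarz inequality yields
\[
|\nabla c|^2\le C+C\ve\sum_\ell\ell^\alpha\cA_\ell(1+p)+C\sum_\ell\ell^{-\alpha}\cA_\ell G_\ell.
\]
Multiply by $\zeta W$, integrate, and move each $\cA_\ell$ onto $\zeta W$. By \eqref{W}, the first and last terms contribute at most $C\ve^{-2}\Lambda\cD$. For the middle term, note that
\[
\cA_\ell(\zeta W)\le(\zeta+C\ell)\cA_\ell W\le\zeta\cA_\ell W+C\Lambda.
\]
With $\cP=\sum_\ell\ell^\alpha\cA_\ell/\sum_\ell\ell^\alpha$, that term contributes at most $C\ve\int\zeta(1+p)\cP W+C\Lambda$. It remains to fix $\ve$ small.
\end{proof}

\subsection{Estimate of the kinetic energy}

Let $\sigma=\frac17\min\{1,\gamma-\frac65\}$ and
\[
\cM(t,x)=\sup_{r\ \rm dyadic}r^{-1-\sigma}\int_{B_r(x)}\vr(t).
\]
The following is our main estimate.

\begin{proposition}\label{tail}
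For every $\Omega'\Subset\Omega$ and $N\ge1$,
\[
\int_{Q'\cap\{\cM>N\}}\big(\vr|\vu|^2+p\big)\le CN^{-1/20}.
\]
\end{proposition}

\begin{proof}
We may assume that $N$ is large. Let $\mathcal E_r$ be the set of $(t,x)\in Q'$ for which $r$ is the largest dyadic radius with $\int_{B_r(x)}\vr(t)>Nr^{1+\sigma}$. Put $g=e\one_{\mathcal E_r}$. It suffices to prove
\begin{equation}\label{goal}
\int_Qg\le CN^{-1/20}r^\sigma\ln(1/r)
\end{equation}
and to sum over $r$. If $\mathcal E_r$ is nonempty, then $Nr^{1+\sigma}\le C$, so $r$ is small.

Fix $\zeta$ as in Lemma \ref{capillary}, equal to $1$ near $\overline{\Omega'}$. For $\vv\in B_1$ define
\[
\vA_\vv=\vr(\vu-\vv)\otimes(\vu-\vv)+(1+p)\vI,\qquad\text{so that}\quad\tr\vA_\vv\ge e/2.
\]
The continuity equation, the bound $|\nabla\omega|^2\le C\omega$ and \eqref{energy} show that, for all $x$ and $R>0$,
\begin{equation}\label{persist}
t\mapsto\sqrt{(\omega_R*\vr)(t,x+t\vv)}\quad\text{has Lipschitz constant at most }CR^{-5/2}.
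\end{equation}

\emph{Step 1: the energy is spread out in space-time.} Writing $z=(t,x)$, we claim that
\begin{equation}\label{pairs}
\iint_{|z-z'|\le L}g(z)g(z')\,dz\,dz'\le CN^{1/2}L^{4/3}\qquad\text{for }L\ge r.
\end{equation}
Only small $L$ need be considered. Fix $(t_0,x_0)\in\mathcal E_r$, and set $R=L^{2/3}$ and $J=(t_0-L,t_0+L)\cap(0,T)$. By the maximality of $r$, we have $\int_{B_{4R}(x_0)}\vr(t_0)\le CNR$. Applying \eqref{persist} with $\vv=0$ and radius $4R$, we get $\int_{B_{2R}(x_0)}\vr(t)\le CNR$ on $J$. Thus
\[
\int_{B_{2R}(x_0)}|\vm(t)|\le C(NR)^{1/2}\qquad\text{on }J.
\]

Let $\Phi=(L^2+|x-x_0|^2)^{1/2}$. Choose $\chi\in C_c^\infty(B_{2R}(x_0))$ with $0\le\chi\le1$, $\chi=1$ on $B_R(x_0)$ and $|\nabla\chi|\le C/R$. The field $\chi\nabla\Phi$ is bounded by $1$, and its gradient is bounded in $L^2$. Testing the momentum equation with it over $J$ gives
\[
\int_J\!\int\chi(\vA_0+\vK):\nabla^2\Phi\le C(NR)^{1/2}+\frac CR\int_J\cD.
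\]
The function $W=\Delta\Phi$ lies between $2/\Phi$ and $3/\Phi$, and $1/\Phi$ is superharmonic. Hence \eqref{W} holds with $\Lambda=CL^{-1/3}\le C/R$. Also $0\le(\zeta-\chi)W\le3/R$. By \eqref{Ksign} and Lemma \ref{capillary},
\[
\int\chi\vK:\nabla^2\Phi\ge-\frac12\int\chi\vA_0:\nabla^2\Phi-\frac CR\cD.
\]
Since $\Phi$ is convex and $\nabla^2\Phi\gtrsim L^{-1}\vI$ on $B_L(x_0)$, we conclude that
\[
\int_J\!\int_{B_L(x_0)}e\le CN^{1/2}L^{4/3}+CL^{1/3}\int_J\cD.
\]
Multiplying by $g(t_0,x_0)$, integrating and using \eqref{energy} proves \eqref{pairs}.

\emph{Step 2: choice of a moving frame.} For $\vv\in B_1$ put
\begin{gather*}
a(x)=\int_0^T(\omega_r*g)(t,x+t\vv)\,dt,\qquad\vS_\vv(x)=\int_0^T(\zeta\vS)(t,x+t\vv)\,dt,\\
\vB(x)=\int_0^T\big(\omega_{4r}*(\zeta\vA_\vv)\big)(t,x+t\vv)\,dt.
\end{gather*}
For a fixed large $P$, these functions are supported in $B_{P/4}$, and $\int a=\int_Qg\le P$.

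Choose $\vv$ uniformly in $B_1$ and, independently, a uniformly distributed orthonormal basis. For $y\in\R^3$ and $s\in\R$, the probability that $|\pi_i(y-s\vv)|\le10\ell$ is at most
\[
C\ell^2\int_{B_1}|y-s\vv|^{-2}d\vv\le\frac{C\ell^2}{|y|^2+s^2}.
\]
For $\ell\ge r$, \eqref{pairs} therefore bounds the expectation of $S_i(\ell)$ by
\[
C\sum_{j\ge0}4^{-j}N^{1/2}(2^j\ell)^{4/3}\le CN^{1/2}\ell^{4/3}.
\]
By this bound, \eqref{averaging} and Chebyshev's inequality, we can fix $\vv$ and a basis such that
\begin{equation}\label{frame}
\|\vS_\vv\|_{H^{1/2}}\le C,\qquad\sum_i\sum_{\ell\ge r\ \rm dyadic}\ell^{-2/3}S_i(\ell)^{1/2}\le CN^{1/4}\ln(1/r).
\end{equation}
Apply Proposition \ref{convex} with
\[
\Lambda=N^{3/5}r^{-2\sigma},\qquad K=r^{-3/5},\qquad\tau=N^{-1/2}r^{3/10+\sigma}.
\]
Since $K^{-3/2}\ge r$, \eqref{P3} and \eqref{frame} give
\begin{equation}\label{Z}
\int_Za\le CN^{-1/20}r^\sigma\ln(1/r).
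\end{equation}

\emph{Step 3: a lower bound for $\vB:H$.} Let $Y=Nr^{\sigma-2}$, so that $r^{-1}\le Y\le Cr^{-3}$. Fix $x$ with $a(x)>0$. The times at which $(\omega_r*g)(t,x+t\vv)>0$ form a set of measure $\gtrsim r^3a(x)$, because $\omega_r*g\le Cr^{-3}$. At each such time, the definition of $\mathcal E_r$ gives
\[
(\omega_{4r}*\vr)(t,x+t\vv)\gtrsim Y.
\]
By \eqref{persist}, this inequality persists on an interval of length comparable to $r^{5/2}Y^{1/2}\le Cr$. At all these times $\zeta=1$ on $B_{4r}(x+t\vv)$, and Jensen's inequality gives $\omega_{4r}*(\zeta p)\gtrsim Y^\gamma$ at $(t,x+t\vv)$. Thus the smallest eigenvalue $b$ of $\vB(x)$ satisfies both
\[
b\gtrsim r^3Y^\gamma a\qquad\text{and}\qquad b\gtrsim r^{5/2}Y^{\gamma+1/2}.
\]
Since $\tr\vB\gtrsim a$, it follows that $\det\vB\gtrsim ab^2\gtrsim r^{11/2}Y^{2\gamma+1/2}a^2$.

Now use $Y^\gamma\ge Y^{6/5}r^{-7\sigma}$. In the first case of \eqref{P2},
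\[
\vB:H\ge b\tr H\gtrsim r^{12/5}Y^\gamma a\ge N^{6/5}r^{-29\sigma/5}a.
\]
In the second case, the arithmetic-geometric mean inequality gives
\[
\vB:H\ge3(\det\vB\det H)^{1/3}\gtrsim\big(\tau r^{11/2}Y^{2\gamma+1/2}\big)^{1/3}a\ge N^{4/5}r^{-101\sigma/30}a.
\]
As $\vB:H\ge0$ everywhere, we obtain
\begin{equation}\label{lower}
\int\vB:H\gtrsim N^{4/5}r^{-3\sigma}\int_{\R^3\setminus Z}a.
\end{equation}

\emph{Step 4: an upper bound for $\vB:H$.} Following the iteration of Rubio de Francia, set
\[
\tilde\psi=\sum_{j\ge0}2^{-j-1}\cP^j(\omega_{4r}*\psi),\qquad\tilde H=\vI+\nabla^2\tilde\psi,\qquad W=\tr\tilde H.
\]
Then $\tilde\psi$ is smooth and satisfies \eqref{P1}. Moreover $\tilde H\ge\frac12\omega_{4r}*H$ and $\cP W\le2W$. The divergence theorem gives $\cA_\ell W\le C\Lambda\ell^{-2/3}$ for $\ell\le1$.

Test the momentum equation with $\zeta(x)\nabla\tilde\psi(x-t\vv)$ and the continuity equation with $\zeta(x)\vv\cdot\nabla\tilde\psi(x-t\vv)$, and subtract. The terms at $t=0,T$ and those containing $\nabla\zeta$ are bounded, because $|\nabla\tilde\psi|\le C$. Hence
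\[
\Big|\int_Q\zeta(\vA_\vv+\vK-\vS):\nabla^2\tilde\psi(x-t\vv)\Big|\le C.
\]
By \eqref{P1}, $\|\nabla\tilde\psi(\cdot+y)-\nabla\tilde\psi\|_{L^2(B_P)}^2\le C\Lambda|y|^{4/3}$. Thus $\|\nabla\tilde\psi\|_{H^{1/2}(B_P)}\le C\Lambda^{1/2}$. By \eqref{frame}, the viscous term $\int\vS_\vv:\nabla^2\tilde\psi$ is at most $C\Lambda^{1/2}$ in absolute value. Together with \eqref{energy}, this gives
\[
\int_Q\zeta(\vA_\vv+\vK):\tilde H(x-t\vv)\le C\Lambda.
\]
We apply \eqref{Ksign} and Lemma \ref{capillary} with the weight $W(\cdot-t\vv)$, and note that $\vA_\vv:\tilde H\ge(1+p)W$. It follows that
\[
\frac14\int\vB:H\le\frac12\int_Q\zeta\vA_\vv:\tilde H(x-t\vv)\le C\Lambda.
\]
By \eqref{lower}, $\int_{\R^3\setminus Z}a\le CN^{-1/5}r^\sigma$. Adding \eqref{Z} proves \eqref{goal}.
\end{proof}

We deduce higher integrability of the kinetic energy. Lemma \ref{adams} applies to $w=\vr\one_{\{\cM\le N\}}$ with $d=1+\sigma$ and $A=CN$. The times at which $\cD>N$ form a set of measure at most $C/N$. Consequently, for $j\ge1$,
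\begin{equation}\label{utail}
\int_{Q'\cap\{|\vu|>j\}}\vr|\vu|^2\le CN^{-1/20}+CN^{2+\sigma}j^{-2\sigma}\le Cj^{-\sigma/40},
\end{equation}
where we took $N=j^{\sigma/2}$. The integral of $\vr|\vu|^2$ over $\{|\vu|\le j,\ \vr|\vu|^2>k\}$ is at most $Cj^{2\gamma}k^{1-\gamma}$. If $j$ is a small power of $k$, both bounds decay as a power of $k$. Hence, for some $\ve>0$ and every $\Omega'\Subset\Omega$,
\begin{equation}\label{kinetic}
\big\|\vr|\vu|^2\big\|_{L^{1+\ve}(Q')}\le C.
\end{equation}

\subsection{Pressure estimate}\label{s:pressure}

Fix $\Omega'\Subset\Omega''\Subset\Omega$ and $0<\ell_0<\min\{1,\operatorname{dist}(\Omega',\partial\Omega'')\}$. For $\ell\le\ell_0$ and $N\ge1$, put
\[
V=-\Gamma*\vr,\qquad U=Q'\cap\{V\le2N\},\qquad\Theta_\ell=\Div(\Gamma_\ell*\vm).
\]
A dyadic decomposition gives $V\le C(1+\cM)$.

\begin{lemma}\label{sublevel}
There are $\kappa,\ve>0$ such that, uniformly in $\delta$ and $\ell\le\ell_0$,
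\[
\|\Theta_\ell\|_{L^{2+2\kappa}(U)}\le C_N\ell^\kappa,\qquad
\big\||\vu||\cT_\ell\vm|\big\|_{L^{1+\ve}(U)}+\|\partial_tV+\vu\cdot\nabla V\|_{L^2(U)}\le C_N.
\]
\end{lemma}

\begin{proof}
By \eqref{kinetic}, $h=\vr^{1+\kappa}|\vu|^2\one_{\Omega''}$ is bounded in $L^{1+\kappa}(Q)$ for some small $\kappa>0$. Let $w=(\vr^*)^{1-\kappa}$, so that $|\vm|^2\le wh$ in $\Omega''$.

If $(t,x)\in U$, then $\int_{B_r(x)}\vr\le CNr$ for all $r$. Therefore $\vr^*\le(\vr\one_{B_{2r}(x)})^*+CNr^{-2}$ on $B_r(x)$. The weak type $(1,1)$ estimate for the maximal function now yields
\begin{equation}\label{wmorrey}
\int_{B_r(x)}w\le C_Nr^{1+2\kappa}\qquad\text{for }(t,x)\in U,\ r>0.
\end{equation}
Let $\Xi_\ell(x)=\int_{B_\ell}|\vm(x-y)||y|^{-2}dy$. On $U$, the Cauchy--Schwarz inequality and \eqref{wmorrey} give
\[
\Xi_\ell^2\le\int_{B_\ell}\frac{w(x-y)}{|y|^{1+\kappa}}dy\int_{B_\ell}\frac{h(x-y)}{|y|^{3-\kappa}}dy\le C_N\ell^\kappa\int_{B_\ell}\frac{h(x-y)}{|y|^{3-\kappa}}dy.
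\]
So $\|\Xi_\ell\|_{L^{2+2\kappa}(U)}\le C_N\ell^\kappa$. This bounds $\Theta_\ell$ and $\partial_tV$, since $|\Theta_\ell|\le C\Xi_\ell$ and $|\partial_tV|\le C\Xi_{\ell_0}+C$. Testing $-\Delta V\ge0$ with $|\vu|^2/V$ gives $\|\,|\vu||\nabla V|/V\|_2\le2\|\nabla\vu\|_2$, which bounds $\vu\cdot\nabla V$ in $L^2(U)$.

By \eqref{wmorrey}, Lemma \ref{adams} applies to $w\one_U$ with $d=1+2\kappa$. With H\"older's inequality it gives $\int w\one_U|\vu|^{2+\kappa}dx\le C_N\cD^{1+\kappa/2}$. Using \eqref{weighted}, we find
\[
\int_U|\vu|^{1+\kappa/2}|\cT_\ell\vm|\le C_N\int_0^T\cD^{1/2+\kappa/4}\|h\|_1^{1/2}dt\le C_N,
\]
because $\frac12+\frac\kappa4+\frac1{2+2\kappa}\le1$. Since $\cT_\ell\vm$ is also bounded in $L^q(Q)$ and $q>1$, H\"older's inequality gives the remaining bound.
\end{proof}

Take $\phi\in C_c^\infty(Q')$ and $\chi\in C^\infty([0,\infty))$ with $\one_{[0,1]}\le\chi\le\one_{[0,2]}$. For $b\in C^1([0,\infty))$ constant near infinity, put
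\[
f=\phi\,\chi(V/N)\,b(\vr).
\]
The renormalized continuity equation and Lemma \ref{sublevel} give
\[
\partial_tf+\Div(f\vu)=g,\qquad|g|\le\big(|b(\vr)|+\vr|b'(\vr)|\big)G\one_U,\qquad\|G\|_{L^2(U)}\le C_{N,\phi}.
\]
In $Q'$, the momentum equation gives
\[
\partial_t\Theta_\ell=-\cT_\ell:(\vm\otimes\vu+p\vI+\vK-\vS),\qquad\nabla\Theta_\ell=\cT_\ell\vm.
\]
For fixed $\delta$ we have $\vm\in L^2(Q)$. Thus $\Theta_\ell,\nabla\Theta_\ell\in L^2(Q')$ and $\partial_t\Theta_\ell\in L^1(Q')$, so $\Theta_\ell$ is an admissible test function in the equation for $f$. We obtain
\begin{equation}\label{flux}
\int_Qf\big(p-\omega_\ell*p+\cT_\ell:(\vK-\vS)\big)=\int_Q\Theta_\ell\,g+\int_Qf\big(\vu\cdot\cT_\ell\vm-\cT_\ell:(\vm\otimes\vu)\big).
\end{equation}

Choose $\ell=\ell_0$, $\phi\ge0$ and $b=(1+T_k)^\vartheta$. Then $b(\vr)+\vr|b'(\vr)|\le2(1+\vr)^\vartheta$, which is bounded in $L^\infty(0,T;L^{\gamma/\vartheta})$. For small $\vartheta>0$, every term of \eqref{flux} other than $\int fp$ is bounded by \eqref{energy}, \eqref{E1}, \eqref{kinetic} and Lemma \ref{sublevel}. Letting $k\to\infty$, we get
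\[
\int_Q\phi\,\chi(V/N)\,p\,\vr^\vartheta\le C_{N,\phi}.
\]
On $Q'\cap\{V>N\}$, the integral of $p$ is at most $CN^{-1/20}$ by Proposition \ref{tail}. Times near $0$ and $T$ are controlled by \eqref{energy}. Since $\Omega'$ is arbitrary,
\begin{equation}\label{equi}
\lim_{k\to\infty}\sup_\delta\int_{Q'\cap\{\vr_\delta>k\}}p_\delta(\vr_\delta)=0\qquad\text{for every }\Omega'\Subset\Omega.
\end{equation}

\subsection{Weak convergences}

We restore the index $\delta$ and denote weak limits by a bar. Estimates \eqref{energy} and \eqref{E3} give \eqref{C2}, and $c_\delta\rightharpoonup c$ weakly-$*$ in $L^\infty(0,T;W^{1,2})$. The equations and the Arzel\`a--Ascoli theorem give convergence of the three sequences in \eqref{C1}. Since $\gamma>\frac65$, both $\vr_\delta$ and $\vr_\delta c_\delta$ converge strongly in $C([0,T];(W^{1,2})^*)$. This identifies the limits in \eqref{C1}.

Let $\vu_\delta^j=\vu_\delta\min\{1,j/|\vu_\delta|\}$. By interpolation, $\vu_\delta^j-\omega_\ell*\vu_\delta^j\to0$ in $L^2(0,T;L^{q'})$ as $\ell\to0$, uniformly in $\delta$. With \eqref{C1}, this gives $\vm_\delta\otimes\vu_\delta^j\to\vr\vu\otimes\overline{\vu^j}$ in distributions. As $j\to\infty$, we have $\overline{\vu^j}\to\vu$ in $L^1(Q)$. By \eqref{utail}, also $\vm_\delta\otimes(\vu_\delta-\vu_\delta^j)\to0$ in $L^1(Q')$, uniformly in $\delta$. Together with \eqref{kinetic}, this proves \eqref{C3}.

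By \eqref{equi}, $\delta\vr_\delta^\beta\to0$ and $\vr_\delta^\gamma\rightharpoonup\overline{\vr^\gamma}$ in $L^1(Q')$.

\subsection{Strong convergence of the concentrations}

Here we follow \cite{AF,BG}. The strong convergence of $\vr_\delta c_\delta$ in $C([0,T];(W^{1,2})^*)$ gives $\int_Q\vr_\delta c_\delta^2\to\int_Q\vr c^2$. Expanding the square, we find $\int_Q\vr_\delta|c_\delta-c|^2\to0$. By \eqref{elliptic} and \eqref{E1},
\[
\int_Q\nabla c_\delta\cdot\nabla(c_\delta-c)=\int_Q\vr_\delta\xi_\delta(c_\delta-c)\to0.
\]
With \eqref{poincare}, this proves \eqref{C4}. By \eqref{E1}, $\vK_\delta\to\vK$ strongly in $L^s(Q)$ for $1\le s<q$. Fatou's lemma and \eqref{E3} show that $|c|<1$ a.e.\ in $Q$, and \eqref{C5} follows.

\subsection{Strong convergence of the densities}

Let $\nu=\lambda+\frac43\eta$ and $\Pi_\delta=p_\delta(\vr_\delta)-\nu(c_\delta)\Div\vu_\delta$. We use \eqref{flux} with $b=T_k$, for fixed $k$, $N$ and $\phi$, and let $\ell\to0$. Each of the following limits is uniform along our sequence $\delta\to0$.
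\begin{itemize}
\item The term containing $\Theta_\ell$ tends to zero by Lemma \ref{sublevel}.
\item The term containing $\vK_\delta$ tends to zero, because this sequence is compact in $L^s(Q)$ for some $s>1$.
\item The last integral in \eqref{flux} tends to zero. Indeed, replace $\vu_\delta$ by $\vu_\delta^j$, leaving $\vm_\delta$ unchanged. The set $\{|\vu_\delta|>j\}$ has measure at most $Cj^{-2}$. By Lemma \ref{sublevel} and \eqref{kinetic}, the error tends to zero as $j\to\infty$, uniformly in $\ell$ and $\delta$. For fixed $j$, use \eqref{commutator} with $s=q$.
\item Both $\eta(c_\delta)$ and $\lambda(c_\delta)$ are bounded in $L^\infty(0,T;W^{1,2})$. By \eqref{commutator} with $s=2$, applied after localization, they commute with $\cT_\ell$ up to errors of order $\ell$ in $L^1(Q')$. Since $\cT_\ell:\nabla\vu=\cT_\ell:(\Div\vu\,\vI)$, we may replace $\vS_\delta$ by $\nu(c_\delta)\Div\vu_\delta\,\vI$.
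\end{itemize}
Thus $f_\delta=\phi\chi(V_\delta/N)T_k(\vr_\delta)$ satisfies
\begin{equation}\label{high}
\lim_{\ell\to0}\sup_\delta\Big|\int_Qf_\delta(\Pi_\delta-\omega_\ell*\Pi_\delta)\Big|=0.
\end{equation}

By \eqref{C1}, $V_\delta\to V=-\Gamma*\vr$ in $C([0,T];L^2(\Omega))$. By the renormalized equation, $T_k(\vr_\delta)\to\overline{T_k}$ in $C_{\rm weak}([0,T];L^2)$. Hence $\omega_\ell*f_\delta$ converges uniformly for fixed $\ell$, and it can be paired with the weakly convergent sequence $\Pi_\delta$. We let $\delta\to0$ and then $\ell\to0$ in \eqref{high}. Since $\phi$, $\Omega'$ and $N$ are arbitrary and $V<\infty$ a.e., we obtain the effective viscous flux identity
\begin{equation}\label{evf}
\overline{\vr^\gamma T_k}-\overline{\vr^\gamma}\,\overline{T_k}=\nu(c)\big(\overline{T_k\Div\vu}-\overline{T_k}\Div\vu\big)\qquad\text{a.e.\ in }Q.
\end{equation}

The rest is the argument of \cite{FNP,Fei}. We have $\overline{\vr^\gamma}\ge\vr^\gamma$, $\overline{T_k}\le T_k(\vr)$ and
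\[
|T_k(y)-T_k(z)|^{\gamma+1}\le(y^\gamma-z^\gamma)(T_k(y)-T_k(z)).
\]
Therefore both sides of \eqref{evf} are nonnegative, and
\[
\limsup_\delta\int_{Q'}|T_k(\vr_\delta)-T_k(\vr)|^{\gamma+1}\le C\limsup_\delta\|T_k(\vr_\delta)-T_k(\vr)\|_{L^2(Q')},
\]
with $C$ independent of $k$ and $\Omega'$. The integrands are bounded for fixed $k$, so we may exhaust $\Omega$ to obtain
\begin{equation}\label{osc}
\sup_k\limsup_\delta\|T_k(\vr_\delta)-T_k(\vr)\|_{L^{\gamma+1}(Q)}<\infty.
\end{equation}
Extend $(\vr_\delta,\vu_\delta)$ to $t<0$ by $(\vr_{0,\delta},0)$. Lemma \ref{feireisl}, applied in $(-1,T)\times B$ with a ball $B\supset\overline\Omega$, shows that $(\vr,\vu)$ satisfies (ii).

Use (ii) with $L_k(z)=z\int_1^zT_k(s)s^{-2}ds$, both for the approximations and for the limit. For a.e.\ $t$, \eqref{evf} gives
\[
\int_\Omega\big(\overline{L_k}-L_k(\vr)\big)(t)=\int_0^t\!\!\int_\Omega\big(T_k(\vr)\Div\vu-\overline{T_k\Div\vu}\big)\le\int_0^t\!\!\int_\Omega\big(T_k(\vr)-\overline{T_k}\big)\Div\vu.
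\]
The difference $T_k(\vr)-\overline{T_k}$ is $O(k^{1-\gamma})$ in $L^1(Q)$, and it is bounded in $L^{\gamma+1}(Q)$ by \eqref{osc}. It therefore tends to zero in $L^2(Q)$. Letting $k\to\infty$, we get $\overline{\vr\ln\vr}=\vr\ln\vr$. By strict convexity, a subsequence of $\vr_\delta$ converges a.e. With \eqref{energy} and \eqref{equi}, this proves \eqref{C6} and \eqref{C7}. The proof of Lemma \ref{conv} is complete.

\subsection{Passage to the limit}

Item (i) follows from Lemma \ref{conv}, \eqref{energy} and \eqref{E1}, and item (ii) was proved above. By \eqref{C2} and \eqref{C4}, $\vS_\delta\rightharpoonup\vS$ in $L^2(Q)$. Together with \eqref{C1}, \eqref{C3}, \eqref{C7} and the convergence of $\vK_\delta$, this gives (iii).

Both $\vr_\delta$ and $\vr_\delta c_\delta$ converge strongly in $L^2(0,T;L^{6/5})$, while $\vu_\delta$, $\mu_\delta$ and $F'(c_\delta)$ converge weakly in $L^2(0,T;L^6)$. This gives (iv) and (v).

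Finally, integrate the approximate energy inequality against a nonnegative function of time, and discard the term containing $\delta\vr_\delta^\beta$. The mixing and gradient energies converge. The kinetic energy, viewed as a convex function of $(\vr,\vm)$, the internal energy and the dissipation are lower semicontinuous. This proves (vi), and with it Theorem \ref{main}.\qed

\appendix

\section{Construction of the test functions}\label{app}

We prove Proposition \ref{convex}, using coordinates in the given basis. Periodic means $P$-periodic in each coordinate, and integrals are taken over one period cell. In dimension $d\in\{2,3\}$, write
\[
\Phi_\psi=\tfrac12|x|^2+\psi,\qquad H_\psi=\nabla^2\Phi_\psi,\qquad\square_z\psi(x)=\psi(x+z)+\psi(x-z)-2\psi(x).
\]
Let $\mathcal C_\Lambda$ be the set of periodic $\psi$ such that $\Phi_\psi$ is convex and
\begin{equation}\label{class}
\square_z\psi(x)\le\Lambda\min\{K|z|^2,|z|^{4/3}\}\qquad\text{for all }x,z.
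\end{equation}
The two expressions in the minimum agree at $|z|=K^{-3/2}$.

Each $\psi\in\mathcal C_\Lambda$ is of class $C^{1,1}$, with $-\vI\le\nabla^2\psi\le\Lambda K\vI$. Convexity and periodicity give the first bound in \eqref{P1}. Since $|\square_z\psi|\le C\Lambda|z|^{4/3}$, the characterization of $C^{1,1/3}$ by second differences gives the second bound. As the cofactor matrix of a Hessian is divergence free, we also have
\begin{equation}\label{null}
\int\det H_\psi=P^d,\qquad\int\cof H_{\psi_0}:(H_\psi-H_{\psi_0})=0\qquad(\psi,\psi_0\in\mathcal C_\Lambda).
\end{equation}

\subsection{Step 1: an obstacle problem}

\begin{lemma}\label{perron}
Let $\psi_0\in\mathcal C_\Lambda$, and let $f\ge0$ be continuous and periodic with $\int f<P^d$. There is $\psi\in\mathcal C_\Lambda$, $\psi\le\psi_0$, such that at a.e.\ $x$ one of the following holds:
\begin{itemize}
\item[(a)] $\det H_\psi(x)\ge f(x)$;
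\item[(b)] $\Lambda K$ is an eigenvalue of $\nabla^2\psi(x)$;
\item[(c)] $\square_z\psi(x)=\Lambda|z|^{4/3}$ for some $z$ with $|z|\ge K^{-3/2}$.
\end{itemize}
Moreover, with $O=\{\psi<\psi_0\}$,
\begin{equation}\label{mixed}
\int_O\cof H_{\psi_0}:(H_\psi+H_{\psi_0})\le2d\int f.
\end{equation}
\end{lemma}

\begin{proof}
Call $\psi\in\mathcal C_\Lambda$ admissible if $\psi\le\psi_0$ and $\det H_\psi\le f$ a.e.\ in $\{\psi<\psi_0\}$. The function $\psi_0$ is admissible. By \eqref{null} and $\int f<P^d$, every admissible function touches $\psi_0$, so the admissible set is bounded in $W^{2,\infty}$. It is closed under uniform convergence, because the Hessian determinant is weakly-$*$ continuous. Let $\psi$ minimize $\int\psi$ over this set.

Outside $O$ we have $H_\psi=H_{\psi_0}$ a.e. By \eqref{null}, the left-hand side of \eqref{mixed} equals $2d\int_O\det H_{\psi_0}=2d\int_O\det H_\psi$. This proves \eqref{mixed}.

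Suppose that (a), (b) and (c) all fail at a point $x_0$ where $\psi$ is twice differentiable. Let $\mathsf T$ be the second-order Taylor polynomial of $\Phi_\psi$ at $x_0$, and set
\[
\mathsf Q=\mathsf T+\ve|x-x_0|^2-\ve s^2/2.
\]
Choose $\ve>0$ and then $s>0$ small. We then have $\nabla^2\mathsf Q\le(1+\Lambda K)\vI$ and $\det\nabla^2\mathsf Q\le f$ in $B_s(x_0)$. Also $\mathsf Q>\Phi_\psi$ near $\partial B_s(x_0)$, while $\mathsf Q(x_0)<\Phi_\psi(x_0)$. Let $\psi'$ be the periodic function obtained by subtracting $(\Phi_\psi-\mathsf Q)_+$ from $\psi$ in $B_s(x_0)$, and likewise in its translates.

We check that $\psi'$ satisfies \eqref{class}. The quadratic bound holds because $\psi'-\Lambda K|x|^2/2$ is locally a minimum of concave functions. Let $|z|\ge K^{-3/2}$. Outside the balls, $\square_z\psi'\le\square_z\psi$. For $x\in B_s(x_0)$,
\[
\square_z\psi'(x)\le\square_z\psi(x_0)+Cs\le\Lambda|z|^{4/3}
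\]
if $s$ is small. Indeed, the failure of (c) and the boundedness of $\psi$ leave a gap that is uniform in $z$.

The convex envelope of $\Phi_{\psi'}$ has the form $\Phi_{\psi''}$ with $\psi''$ periodic. Each $x$ is a convex combination $\sum t_jx_j$ with $\Phi_{\psi''}(x)=\sum t_j\Phi_{\psi'}(x_j)$. Translating all the $x_j$ by $\pm z$ shows that $\psi''$ satisfies \eqref{class}.

At a point where $\psi''<\psi'$, the envelope is affine along a segment through that point. So $\det H_{\psi''}=0$ a.e.\ on this set. Almost everywhere else, either $\psi''=\psi$ and $H_{\psi''}=H_\psi$, or we are in one of the balls and $H_{\psi''}=\nabla^2\mathsf Q$. Thus $\psi''$ is admissible. But $\psi''\le\psi$ and $\psi''(x_0)<\psi(x_0)$, which contradicts minimality.
\end{proof}

The oscillation of $\psi$ is bounded in terms of $P$ alone. We fix $\Lambda_0$ so large that (c) forces $|z|\le\frac18$ whenever $\Lambda\ge\Lambda_0$.

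\subsection{Step 2: three planar problems}

Extend $a$ periodically, and let $a_i=\int_0^Pa\,dx_i$, a function on $\mathbf e_i^\perp$. Apply Lemma \ref{perron} with $d=2$, $\psi_0=0$ and $f=a_i$. Call the solution $\psi_i$, and let $Z_i$ be the set where (c) holds. We write $Z_i=\bigcup_\ell Z_{i,\ell}$, where $\ell\in[K^{-3/2},\frac18]$ is dyadic and $Z_{i,\ell}$ corresponds to $\ell/2<|z|\le\ell$.

For a convex $C^{1,1}$ function $\Phi$ in the plane and $|z|\le\ell$,
\[
\square_z\Phi(y)\le C\int_{B_{2\ell}(y)}\Delta\Phi.
\]
To see this, subtract the tangent plane at $y$. The maximum of the resulting nonnegative function on $B_\ell(y)$ is at most $C$ times its mean on $\partial B_{2\ell}(y)$. On that circle, the function is at most $2\ell$ times its radial derivative.

Hence $\int_{B_{2\ell}(y)}\tr H_{\psi_i}\gtrsim\Lambda\ell^{4/3}$ for $y\in Z_{i,\ell}$. Since $\int\tr H_{\psi_i}=2P^2$, a maximal $4\ell$-separated subset of $Z_{i,\ell}$ on the torus has at most $C\Lambda^{-1}\ell^{-4/3}$ points. The discs of radius $4\ell$ about these points cover $Z_{i,\ell}$ with bounded overlap. On $\pi_iB_{P/4}$ the periodic and Euclidean distances agree, so the Cauchy--Schwarz inequality gives
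\begin{equation}\label{Zi}
\int_{Z_{i,\ell}}a_i\le C\Lambda^{-1/2}\ell^{-2/3}S_i(\ell)^{1/2}.
\end{equation}

\subsection{Step 3: the spatial problem}

Let $\psi_0(x)=\frac12\sum_{i=1}^3\psi_i(\pi_ix)$. Then $\Phi_{\psi_0}=\frac12\sum_i\Phi_{\psi_i}\circ\pi_i$ is convex, and $\psi_0\in\mathcal C_{15\Lambda}$. Apply Lemma \ref{perron} in $\mathcal C_{15\Lambda}$ with $d=3$, this $\psi_0$ and $f=\tau a$. Call the solution $\hat\psi$, and put
\[
J_i=\int_0^P|\partial_i^2(\hat\psi-\psi_0)|\,dx_i.
\]
The cofactor map is monotone on positive semidefinite matrices. Therefore
\[
\cof H_{\psi_0}(x)\ge\tfrac14\det H_{\psi_i}(\pi_ix)\,\mathbf e_i\otimes\mathbf e_i.
\]
Since $|\partial_i^2(\hat\psi-\psi_0)|\le(H_{\hat\psi}+H_{\psi_0})_{ii}\one_O$ a.e., \eqref{mixed} gives $\int J_i\det H_{\psi_i}\le C\tau$. Hence
\begin{equation}\label{Zi'}
\int_{Z_i'}a_i\le C\tau K^{1/2},\qquad\text{where }Z_i'=\big\{\det H_{\psi_i}\ge a_i,\ J_i\ge\tfrac13K^{-1/2}\big\}.
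\end{equation}

Suppose that $\hat\psi$ satisfies (c) at $x$, and put $s=3|z|$. Since $x\pm z=\frac13\sum_i(x\pm3z_i\mathbf e_i)$, convexity gives an index $i$ with
\[
\square_{s\mathbf e_i}\Phi_{\hat\psi}(x)\ge\square_z\Phi_{\hat\psi}(x)\ge15\Lambda|z|^{4/3}.
\]
On the other hand, $\square_{s\mathbf e_i}\Phi_{\psi_0}(x)\le s^2+\Lambda s^{4/3}\le14\Lambda|z|^{4/3}$. It follows that
\begin{equation}\label{J}
sJ_i(\pi_ix)\ge\square_{s\mathbf e_i}(\hat\psi-\psi_0)(x)\ge|z|^{4/3},\qquad\text{so}\quad J_i(\pi_ix)\ge\tfrac13K^{-1/2}.
\end{equation}

We now set
\[
\psi=\tfrac12(\hat\psi+\psi_0),\qquad Z=\bigcup_{i=1}^3\pi_i^{-1}(Z_i\cup Z_i').
\]
Then $\psi\in\mathcal C_{15\Lambda}$, which gives $H_\psi\ge0$ and \eqref{P1}. Estimate \eqref{P3} follows from \eqref{Zi} and \eqref{Zi'}.

It remains to check \eqref{P2} at a.e.\ $x\notin Z$. If some $\psi_i$ satisfies (b) at $\pi_ix$, then $\tr H_\psi\ge\frac12\tr H_{\psi_0}\ge K/4$. Otherwise all three satisfy (a). Since $\pi_ix\notin Z_i'$, we then have $J_i(\pi_ix)<\frac13K^{-1/2}$ for every $i$. By \eqref{J}, $\hat\psi$ does not satisfy (c) at $x$, so it satisfies (a) or (b). As $H_\psi\ge\frac12H_{\hat\psi}$, this proves \eqref{P2}.\qed

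\end{document}
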